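\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hopf}{Hopf}

\begin{document}

\title{Energy-minimal homeomorphisms onto Alexandrov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed Riemann surface and let $Y$ be an Alexandrov surface with curvature bounded below. We assume no smoothness and no upper curvature bound. We extend the theorem of Jost and Schoen to this setting.
\emph{Every homeomorphism $X\to Y$ is homotopic to a map of least Dirichlet energy. This map is unique up to conformal automorphisms of $X$, and it is a quasiconformal homeomorphism.}
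Earlier results covered smooth metrics and metrics with finitely many cone points. In genus at least two we give a sharp bound for the dilatation, and we extend the Wolf--Hitchin parametrization of hyperbolic surfaces to all surfaces of curvature at least $-1$. Injectivity and uniqueness both fail for a metric whose curvature is bounded above and lies in every $L^p$, $p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following problem: can a homeomorphism from a Riemann surface onto a singular surface be deformed to a homeomorphism of least Dirichlet energy? For smooth targets the answer is yes, by a theorem of Jost and Schoen \cite{JS}. We solve the problem for all compact targets of negative Euler characteristic, and all closed orientable targets, whose curvature is bounded below in the sense of Alexandrov. The conformal factor of such a target may be unbounded on every open set, so the regularity theory of the harmonic map equation is not available anywhere. We first fix the notation and state the known results that we use.

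\subsection{Harmonic mappings and Alexandrov surfaces}
Let $X$ and $Y$ be closed Riemann surfaces. They carry conformal metrics $\sigma_X=\sigma_0^2|dz|^2$ and $\sigma$ of constant curvatures $K_X,K_\sigma\in\{1,0,-1\}$. The symbols $\Delta$ and $dA$ refer to these background metrics. Let $g=e^{2v}\sigma=\rho^2|d\eta|^2$ be another conformal metric on $Y$. For a continuous map $f\in W^{1,2}(X,Y)$ put
\[
H=\frac{\rho^2(f)|f_z|^2}{\sigma_0^2},\qquad L=\frac{\rho^2(f)|f_{\bar z}|^2}{\sigma_0^2},\qquad \Hopf(f)=\rho^2(f)f_z\overline{f_{\bar z}}\,dz^2 .
\]
The Jacobian of $f$ is $J=H-L$, and its \emph{Dirichlet energy} is
\begin{equation}\label{energy}
\E[f]=\int_X|Df|_g^2\,dA=2\int_X(H+L)\,dA ,
\end{equation}
with the convention $\infty\cdot0=0$. If $\Phi=\Hopf(f)$ and $|\Phi|$ is its norm in $\sigma_X$, then
\begin{equation}\label{pull}
f^*g=(H+L)\sigma_X+\Phi+\bar\Phi,\qquad HL=|\Phi|^2 .
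\end{equation}
The Beltrami coefficient of a quasiconformal map $f$ is $\mu_f=\bar\Phi/(H\sigma_X)$. All homeomorphisms between Riemann surfaces are taken to be sense-preserving.

We need three facts about smooth metrics $g$.
\begin{enumerate}[(A)]
\item Every diffeomorphism $f_0\colon X\to Y$ is homotopic to a harmonic diffeomorphism which has least energy among the diffeomorphisms homotopic to $f_0$ \cite{JS}.
\item A diffeomorphism $h$ is harmonic if and only if $\Phi=\Hopf(h)$ is holomorphic. In that case $w=\frac12\log H$ satisfies the Bochner formula $\Delta w=K_X-(K_g\circ h)J$ \cite{Sa,SY}. Equivalently,
\begin{equation}\label{boch}
\big(-\Delta w+K_X+e^{2w}-|\Phi|^2e^{-2w}\big)\,dA=\hat\nu ,
\end{equation}
where $\hat\nu=h^*\nu$ is the pull-back of the measure $\nu=(K_g+1)\,dA_g$.
\item Let $X$ have genus at least two. For every holomorphic quadratic differential $\Phi$, equation \eqref{boch} with $\hat\nu=0$ has a unique smooth solution $w_\Phi$. It depends continuously on $\Phi$, and $|\Phi|e^{-2w_\Phi}<1$. Formula \eqref{pull} with $H=e^{2w_\Phi}$ defines a hyperbolic metric $g_\Phi$, and $\Phi\mapsto g_\Phi$ is a bijection onto Teichm\"uller space \cite{Hi,Wo}.
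\end{enumerate}

An \emph{Alexandrov surface} is a length space $(Y,d)$ which is homeomorphic to a closed oriented surface and has curvature bounded below in the sense of triangle comparison. A rescaling multiplies the energy by a constant, so we always take the lower bound to be $-1$.

\begin{definition}\label{adm}
A metric $g=e^{2v}\sigma$ is \emph{admissible} if $v,e^{2v}\in L^1(Y)$ and the distribution
\begin{equation}\label{nu}
\nu=(-\Delta v+K_\sigma+e^{2v})\,dA
\end{equation}
is a nonnegative measure all of whose atoms have mass less than $2\pi$.
\end{definition}

Thus $\nu$ is the sum of the curvature measure and the area measure $A_g$. In \S\ref{secadm} we recall that $v$ has a natural lower semicontinuous representative. This is the one used in \eqref{energy}. The last fact that we need is the following.
\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item An Alexandrov surface $(Y,d)$ carries a unique complex structure and a unique admissible metric such that $d(p,q)=\inf_\gamma\int_\gamma e^v\,ds_\sigma$, the infimum being over rectifiable curves from $p$ to $q$.
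\end{enumerate}
This combines the conformal representation of surfaces of bounded integral curvature, due to Reshetnyak and Huber \cite{Re,Hu,Tr}, with the lower bound for the curvature measure \cite{Ma,Ri}; see also \cite{AB}. Comparing $v$ with its continuous minorants shows that the $d$-length of a curve is $\int e^v ds_\sigma$. Hence \eqref{energy} is, up to normalization, the Korevaar--Schoen energy \cite{KS} of $f\colon X\to(Y,d)$.

For targets of constant negative curvature, the existence of harmonic diffeomorphisms is due to Sampson \cite{Sa} and Schoen and Yau \cite{SY}. Coron and H\'elein \cite{CH} showed that a harmonic diffeomorphism onto a smooth target minimizes the energy in its homotopy class. Markovi\'c and Mateljevi\'c \cite{MM} obtained uniqueness theorems from the Reich--Strebel inequality.

Singular targets have mostly been studied under an \emph{upper} curvature bound, which makes the energy locally convex; see Kuwert \cite{Ku} and Mese \cite{Me}. There the minimizer need not be injective. The result closest to ours is that of Gell-Redman \cite{GR}. He treats metrics with finitely many cone points of angle less than $2\pi$, under regularity and curvature assumptions on the rest of the surface. We know of no earlier result for general Alexandrov surfaces.

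\subsection{Statement of results}
Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a closed Riemann surface, $Y$ an Alexandrov surface and $f_0\colon X\to Y$ a homeomorphism. There is a quasiconformal homeomorphism $h\colon X\to Y$, homotopic to $f_0$ and with holomorphic Hopf differential, such that
\[
\E[h]\le\E[f]
\]
for every continuous $f\in W^{1,2}(X,Y)$ homotopic to $f_0$. Equality holds if and only if $f=h\circ a$, where $a$ is a conformal automorphism of $X$ homotopic to the identity. In genus at least two the minimizer is therefore unique.
\end{theorem}

Orientability is not essential, and free boundaries are allowed.

\begin{corollary}\label{cor}
Let $X$ be a compact surface with a conformal structure and with $\chi(X)<0$, possibly nonorientable or with boundary. Let $f_0$ be a homeomorphism of $X$ onto a space $Y$ with curvature bounded below. Among the continuous finite energy maps $(X,\partial X)\to(Y,\partial Y)$ homotopic to $f_0$ as maps of pairs, exactly one has least energy. It is a homeomorphism.
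\end{corollary}

In higher genus we can say more.

\begin{theorem}\label{refined}
In Theorem~\ref{main} let the genus be at least two, and put $\Phi=\Hopf(h)$ and $w=\frac12\log H$. Then:
\begin{enumerate}[(a)]
\item $w$ satisfies \eqref{boch} with $\hat\nu=h^*\nu$;
\item $|\mu_h|\le|\Phi|e^{-2w_\Phi}$ a.e., with equality if $Y$ is hyperbolic;
\item $h^{-1}\colon(Y,d)\to(X,g_\Phi)$ is $1$-Lipschitz;
\item if $f_0$ is $K_0$-quasiconformal, then the dilatation of $h$ is bounded by a constant depending only on $X$ and $K_0A_g(Y)$.
\end{enumerate}
\end{theorem}

A \emph{marked} surface is a surface $Y$ with a homotopy class of homeomorphisms $X\to Y$. We identify marked surfaces that are related by an isometry respecting the markings.

\begin{theorem}\label{param}
Let $X$ have genus at least two. The correspondence
\[
Y\longmapsto\big(\Hopf(h),\,h^*\nu\big)
\]
is a bijection from the marked Alexandrov surfaces of curvature at least $-1$ onto the pairs $(\Phi,\hat\nu)$, where $\Phi$ is a holomorphic quadratic differential on $X$ and $\hat\nu$ is a finite nonnegative measure on $X$ with atoms of mass less than $2\pi$.
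\end{theorem}

The case $\hat\nu=0$ is the parametrization (C). Finally, the lower curvature bound cannot be replaced by an $L^p$ bound.

\begin{theorem}\label{sharp}
There are a flat torus $X$, a conformal metric $g$ on a torus $Y$ and a homotopy class of homeomorphisms $X\to Y$ with the following properties. The metric lies in $W^{2,p}$ for all $p<\infty$, and its curvature is bounded above. The class contains infinitely many energy minimizers, no two of which differ by an automorphism homotopic to the identity. None of them is injective, and no homeomorphism has least energy among the homeomorphisms of the class.
\end{theorem}

Here is the plan of the proof. In \S\ref{secadm} we smooth an admissible metric without changing the lower curvature bound. In \S\ref{secineq} we show that a quasiconformal map with holomorphic Hopf differential is the only minimizer in its class. In \S\ref{secqc} we prove that the harmonic diffeomorphisms onto the smoothed surfaces are uniformly quasiconformal, although their derivatives need not be uniformly bounded. We pass to the limit in \S\ref{secproof}. Theorems~\ref{param} and \ref{sharp} are proved in \S\ref{secparam} and \S\ref{secex}.

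\begin{remark}
The map $h$ need not be Lipschitz. If $X$ is conformally equivalent to $Y$ as a marked surface and $h(0)$ is a cone point of angle $2\pi\beta<2\pi$, then on a flat cone $d(h(z),h(0))$ is comparable to $|z|^\beta$. By Theorem~\ref{param}, cone points may be dense.
\end{remark}

\section{Admissible metrics}\label{secadm}

Let $M$ be a closed Riemann surface with its background metric, of curvature $K_M$ and area $|M|$. Let $G$ be the Green operator, so that $-\Delta G\nu=\nu-\nu(M)/|M|$ and $G\nu$ has mean zero. Its kernel is bounded below and differs from $-\frac1{2\pi}\log\operatorname{dist}$ by a continuous function.

Suppose that $\nu\ge0$ has atoms of mass less than $2\pi$. Then all sufficiently small discs have mass at most $2\pi-\epsilon$, for some $\epsilon>0$. The inequality of Brezis and Merle \cite{BM} gives
\begin{equation}\label{Lp}
e^{2G\nu}\in L^p(M)\quad\text{for some }p>1 .
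\end{equation}

If $g$ is admissible, then $v=G\nu+r$ with $r=\mathrm{const}-G(e^{2v})$. The function $r$ is bounded above, so $e^{2v}\in L^p$ by \eqref{Lp}. Hence $r\in W^{2,p}$ is continuous. The formula $v=G\nu+r$ now defines $v$ at every point. This representative is lower semicontinuous and bounded below, and it may take the value $+\infty$.

\begin{lemma}\label{solve}
Let $M$ have positive genus. Let $\Phi$ be a holomorphic quadratic differential on $M$, with $\Phi=0$ if $M$ is a torus. Let $\nu\ge0$ be a finite measure with atoms of mass less than $2\pi$ and with $\nu(M)>2\pi\chi(M)$. Then
\begin{equation}\label{eqM}
\big(-\Delta w+K_M+e^{2w}-|\Phi|^2e^{-2w}\big)\,dA=\nu
\end{equation}
has exactly one solution $w$ that is bounded below and has $e^{2w}\in L^1$.

Let $P_t$ be the heat semigroup and $\nu_j=P_{1/j}\nu$. The solutions $w_j$ with data $\nu_j$ are smooth and uniformly bounded below. Moreover $w_j\to w$ and $e^{2w_j}\to e^{2w}$ in $L^1$.
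\end{lemma}

\begin{proof}
With $w=G\nu+r$ and $q=e^{2G\nu}$, the equation becomes
\begin{equation}\label{eqr}
\Delta r=qe^{2r}-|\Phi|^2q^{-1}e^{-2r}-c,\qquad c=\nu(M)/|M|-K_M>0 .
\end{equation}
As above, a solution in the stated class has $r\in W^{2,p}$. The right side of \eqref{eqr} is strictly increasing in $r$. Testing the difference of two equations with the difference of the solutions therefore gives uniqueness.

For the smooth data $\nu_j$, large positive constants are supersolutions of \eqref{eqr} and large negative constants are subsolutions. So there is a smooth solution $w_j=G\nu_j+r_j$.

If the genus is at least two, then \eqref{eqM} at a minimum point gives $w_j\ge0$. Thus $|\Phi|^2e^{-2w_j}$ is uniformly bounded in every genus. Integrating \eqref{eqr}, we obtain
\begin{equation}\label{mass}
c|M|\le\int_Me^{2w_j}\,dA\le C .
\end{equation}
By Jensen's inequality the mean $\bar r_j$ of $r_j$, which equals the mean of $w_j$, is bounded above. Also
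\[
r_j-\bar r_j=-G\big(e^{2w_j}-|\Phi|^2e^{-2w_j}\big)\le C .
\]
Hence $r_j\le C$.

Jensen's inequality also gives $q_j:=e^{2G\nu_j}\le P_{1/j}q$, so $q_j$ is bounded in $L^p$. It follows that $r_j-\bar r_j$ is bounded in $W^{2,p}$. The lower bound in \eqref{mass} now bounds $\bar r_j$ from below. Thus $\{r_j\}$ is precompact in $C(M)$.

Finally, the functions $G\nu_j$ are uniformly bounded below and tend to $G\nu$ in $L^1$. By the $L^p$ bound, $q_j\to q$ in $L^1$. Every limit of $r_j$ therefore solves \eqref{eqr}, and by uniqueness the whole sequence converges.
\end{proof}

Let $g$ be an admissible metric on a surface $Y$ of positive genus. Then $\nu(Y)=2\pi\chi(Y)+A_g(Y)$, so the lemma applies with $\Phi=0$. We obtain smooth metrics $g_j=e^{2v_j}\sigma$ such that
\begin{equation}\label{smooth}
\begin{gathered}
(K_{g_j}+1)\,dA_{g_j}=\nu_j\ge0,\qquad A_{g_j}(Y)=A_g(Y),\qquad v_j\ge-C,\\
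v_j\to v\ \text{ and }\ e^{2v_j}\to e^{2v}\ \text{ in }L^1,\qquad \nu_j\to\nu\ \text{ weakly}.
\end{gathered}
\end{equation}

\begin{remark}\label{converse}
Reshetnyak's convergence theorem \cite{Re,Tr} states the following. Suppose that $v_j\to v$ in $L^1$ and that the curvature measures are differences of two weakly convergent sequences of nonnegative measures. If the first limit has no atom of mass at least $2\pi$, then the distance functions converge uniformly. This applies to \eqref{smooth}, and lower curvature bounds pass to such limits. So in positive genus every admissible metric defines an Alexandrov surface of curvature at least $-1$.
\end{remark}

A competitor for the energy may map a set of positive measure into a null set of $Y$. For this reason we need a gradient bound that holds along \emph{every} curve.

\begin{lemma}\label{upper}
Let $g$ be admissible, and let $\psi\in W^{1,1}_{\rm loc}$ be a continuous function on $Y$ or on its universal cover. If $|d\psi|_g\le\ell$ a.e., then
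\[
|\psi(\gamma(1))-\psi(\gamma(0))|\le\ell\int_\gamma e^v\,ds_\sigma
\]
for every rectifiable curve $\gamma$.
\end{lemma}

\begin{proof}
The assertion is local. In a small coordinate disc, $\log\rho$ is the sum of a continuous function and
\[
U(\eta)=\beta\int\log\frac1{|\eta-a|}\,d\tau(a),
\]
where $0\le\beta<1$ and $\tau$ is a probability measure. We may assume that $\beta>0$. If $U(\eta)<\infty$, then $\tau(\{\eta\})=0$, and Jensen's inequality gives
\[
e^{U(\eta')-U(\eta)}\le\int\Big(\frac{|\eta-a|}{|\eta'-a|}\Big)^\beta d\tau(a).
\]
Consider the mean of the integrand over $\eta'\in B(\eta,\epsilon)$. It is at most $4$, as one sees by treating $|\eta-a|\ge2\epsilon$ and $|\eta-a|<2\epsilon$ separately. For $a\ne\eta$ it tends to $1$ as $\epsilon\to0$. Hence the means $\rho_\epsilon(\eta)$ of $\rho$ over $B(\eta,\epsilon)$ satisfy
\[
\rho_\epsilon\le C\rho,\qquad\limsup_{\epsilon\to0}\rho_\epsilon\le\rho
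\]
at every point. The corresponding means $\psi_\epsilon$ are of class $C^1$, converge locally uniformly to $\psi$, and satisfy $|\nabla\psi_\epsilon|\le\ell\rho_\epsilon$. We may assume that $\int_\gamma\rho\,|d\eta|<\infty$. The reverse Fatou lemma on $\gamma$ then finishes the proof.
\end{proof}

\begin{lemma}\label{compact}
Let $u_j$ be smooth functions on a disc or on a closed surface. Suppose that $\int|\Delta u_j|\le C$, that the functions $e^{2u_j}$ are equi-integrable, and that their integrals over some fixed compact set are at least $c>0$. Then a subsequence converges a.e. and in $L^1_{\rm loc}$ to a function $u$, and $e^{2u_j}\to e^{2u}$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Write $u_j$ as the potential of $-\Delta u_j$ plus a harmonic function $b_j$. The potentials are precompact in $L^1$, and $b_j^+$ is bounded in $L^1$. By Harnack's theorem, a subsequence of $b_j$ converges locally uniformly, either to a harmonic function or to $-\infty$. In the second case $e^{2u_j}\to0$ locally in measure. Equi-integrability would then contradict the lower bound $c$. In the first case we apply Vitali's theorem.
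\end{proof}

\section{A Reich--Strebel-type inequality}\label{secineq}

Following an idea of Coron and H\'elein \cite{CH}, we split the target metric into two parts. The first is estimated by the degree. The second is estimated by the classical averaging over trajectories that underlies Teichm\"uller's uniqueness theorem and the Reich--Strebel inequality. The additional difficulty here is that the splitting is defined only almost everywhere, while the competitor may have rank one on a set of positive measure.

\begin{proposition}\label{calib}
Let $g$ be admissible. Let $h\colon X\to Y$ be a $K$-quasiconformal homeomorphism whose Hopf differential agrees a.e. with a holomorphic differential $\Phi$. Then $\E[f]\ge\E[h]$ for every continuous $f\in W^{1,2}(X,Y)$ homotopic to $h$. Equality holds exactly when $h^{-1}\circ f$ is a conformal automorphism.
\end{proposition}

\begin{proof}
Note that $\E[h]\le2KA_g(Y)<\infty$. We may assume that $\E[f]<\infty$.

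\emph{Step 1: the splitting.} Suppose first that $\Phi\ne0$. Away from its zeros we use coordinates $\zeta=x+iy$ in which $\Phi=\frac14d\zeta^2$, and we compute norms on $X$ in the metric $|d\zeta|^2$. By \eqref{pull},
\[
h^*g=\lambda\,(dx^2+dy^2)+dx^2,\qquad\lambda=(\sqrt H-\sqrt L)^2 .
\]
Quasiconformality means that $\lambda/(\lambda+1)\ge K^{-2}$.

Let $\theta=(h^{-1})^*dx$, which is defined a.e. on $Y$ up to sign, and let $g'=g-\theta^2$. Then
\begin{equation}\label{split}
h^*g'=\lambda|d\zeta|^2,\qquad K^{-2}g\le g'\le g,\qquad|\theta|_g\le\ell:=\sqrt{1-K^{-2}}<1 .
\end{equation}
Put $m=\int_Xdx\,dy$ and $A'=A_{g'}(Y)=\int_X\lambda\,dx\,dy$. Then
\begin{equation}\label{Eh}
\E[h]=m+2A' .
\end{equation}
If $\Phi=0$, then $h$ is conformal. In that case we put $\theta=0$, $g'=g$ and $\ell=m=0$, and we omit Step 3.

\emph{Step 2: the degree.} Let $R\subset X$ be the set where $Df$ is nonsingular. After discarding a null set, the area formula holds on $R$. In particular, the preimage in $R$ of a null set is a null set.

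The map $f$ can be approximated by smooth maps, uniformly and in $W^{1,2}$. Hence $\int_Xf^*\alpha=\int_Y\alpha$ for every continuous $2$-form $\alpha$. By the area formula,
\begin{equation}\label{deg}
\sum_{p\in R,\ f(p)=\eta}\operatorname{sign}\det Df(p)=1\qquad\text{for a.e. }\eta\in Y .
\end{equation}
Let $N(\eta)\ge1$ be the number of terms in this sum, and let $J'$ be the Jacobian of $f$ with respect to $g'$. Then
\begin{equation}\label{first}
\int_R|Df|_{g'}^2\ge2\int_R|J'|=2\int_YN\,dA_{g'}\ge2A' .
\end{equation}

\emph{Step 3: the trajectories.} Define
\[
\Gamma=|\theta(f_x)|\ \text{ on }R,\qquad\Gamma=\ell\,|f_x|_g\ \text{ on }X\setminus R .
\]
We claim that
\begin{equation}\label{second}
\int_X\Gamma^2\,dx\,dy\ge m .
\end{equation}

On the universal cover $\tilde X$ let $\delta(p,p')=\inf\int|dx|$, the infimum being over piecewise smooth curves from $p$ to $p'$. This is a locally Lipschitz pseudometric, invariant under deck transformations. Horizontal trajectories minimize it: the endpoints of a horizontal arc of length $T$ are at $\delta$-distance $T$ (see \cite[\S24]{St}).

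Lift $F=h^{-1}\circ f$ by lifting a homotopy from the identity. The lift $\tilde F=\tilde h^{-1}\circ\tilde f$ commutes with deck transformations. Therefore
\[
C_0:=\sup_p\delta(p,\tilde F(p))<\infty .
\]

For $q\in\tilde X$ put $\psi_q=\delta(\tilde h^{-1}(\cdot),q)$. In each coordinate rectangle, $\delta(\cdot,q)$ is a $1$-Lipschitz function of $x$ alone. Since $h^{-1}$ is quasiconformal, $\psi_q$ is continuous, lies in $W^{1,2}_{\rm loc}$ and is differentiable a.e. Its differential is a multiple of $\theta$ by a factor of modulus at most one.

By \eqref{split} and Lemma~\ref{upper}, the function $\psi_q\circ\tilde f$ is absolutely continuous on almost every horizontal line, with derivative at most $\ell|f_x|_g$ in modulus. For a.e. point of $R$, the function $\psi_q$ is differentiable at its image. There the chain rule gives the bound $|\theta(f_x)|$. Thus
\[
|\partial_x(\psi_q\circ\tilde f)|\le\Gamma\quad\text{a.e.}
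\]
Let $q$ run over a countable dense set. For almost every horizontal arc $\gamma$ of length $T$, with endpoints $p$ and $p'$, we obtain
\[
\int_\gamma\Gamma\,|dx|\ge\sup_q\big|\psi_q(\tilde f(p))-\psi_q(\tilde f(p'))\big|=\delta(\tilde F(p),\tilde F(p'))\ge T-2C_0 .
\]

The unit speed horizontal flow acts on pairs consisting of a point of $X$ and one of its two horizontal directions. It is defined for all times outside a null set, and it preserves $dx\,dy$. Integrating the last inequality over the initial pairs gives
\[
T\int_X\Gamma\,dx\,dy\ge(T-2C_0)\,m .
\]
Letting $T\to\infty$ and applying the Cauchy--Schwarz inequality, we get \eqref{second}.

\emph{Step 4: conclusion.} On $R$ we have $|Df|_g^2=|f^*\theta|^2+|Df|_{g'}^2\ge\Gamma^2+|Df|_{g'}^2$. Off $R$ we have $\Gamma^2\le\ell^2|Df|_g^2$. So \eqref{Eh}, \eqref{first} and \eqref{second} give
\[
\E[f]\ge\E[h]+(1-\ell^2)\int_{X\setminus R}|Df|_g^2 .
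\]

Suppose that $\E[f]=\E[h]$. Then $Df=0$ a.e. off $R$, and equality holds throughout \eqref{first}. Hence $N=1$ a.e., and \eqref{deg} shows that $J'>0$ a.e. on $R$. Moreover $Df$ is conformal with respect to $g'$ a.e. on $R$.

By \eqref{split}, $f$ is quasiregular. So $h^{-1}\circ f$ is quasiregular, and its differential is conformal a.e. It is therefore holomorphic. Having degree one, it is an automorphism. The converse follows from the conformal invariance of the energy.
\end{proof}

\section{Uniform quasiconformality}\label{secqc}

Let the genus be positive, and let $g_j$ be the metrics in \eqref{smooth}. Choose $f_0$ to be a diffeomorphism in the given homotopy class. Let $h_j\colon X\to(Y,g_j)$ be the harmonic diffeomorphisms given by (A). We write $H_j=e^{2w_j}$, $L_j$, $J_j$, $\Phi_j$ and $\mu_j$ for the associated quantities. If $K_0$ is the dilatation of $f_0$, then the minimality of $h_j$ gives
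\begin{equation}\label{bound}
4\int_X|\Phi_j|\,dA\le2\int_X(H_j+L_j)\,dA\le2K_0A_g(Y).
\end{equation}
So the $\Phi_j$ stay in a compact subset of the finite-dimensional space of holomorphic quadratic differentials.

\begin{proposition}\label{qc}
There is $k<1$ such that $|\mu_j|\le k$ for all $j$. If the genus is at least two, then $w_j\ge w_{\Phi_j}$.
\end{proposition}

\begin{proof}
Let the genus be at least two. We use a standard comparison argument; Deroin and Tholozan \cite{DT} use it in the opposite direction, under an upper curvature bound. By (B) and \eqref{smooth}, $w_j$ solves \eqref{boch} with a nonnegative right side. The function $t\mapsto e^{2t}-|\Phi_j|^2e^{-2t}$ is strictly increasing. So $w_j-w_{\Phi_j}$ cannot have a negative minimum. Hence
\[
|\mu_j|=|\Phi_j|e^{-2w_j}\le|\Phi_j|e^{-2w_{\Phi_j}} .
\]
By (C) and \eqref{bound}, the right side is at most some $k<1$.

Now let $X$ be a torus, with $\sigma_X=|dz|^2$. Then $\Phi_j=\varphi_j\,dz^2$, where the $\varphi_j$ are bounded constants. If $\varphi_j=0$, then $\mu_j=0$. Otherwise put $u=-\log|\mu_j|=2w_j-\log|\varphi_j|$, a smooth positive function. By \eqref{boch},
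\[
\Delta u\le2J_j=4|\varphi_j|\sinh u .
\]
Therefore $u_1=\min(u,1)$ satisfies $\Delta u_1\le Cu_1$ weakly, with $C>0$ independent of $j$. The measure $(C-\Delta)u_1$ is nonnegative and has mass $C\int u_1$. The Green kernel of $C-\Delta$ on $X$ has a positive minimum. Consequently
\begin{equation}\label{harnack}
\min_Xu_1\ge c\int_Xu_1\,dA .
\end{equation}

It remains to bound this integral from below. The direction $e$ of least stretch of $h_j$ is constant, because $\varphi_j$ is constant. The lift of $h_j$ to the plane is the sum of a periodic map and an invertible linear map that does not depend on $j$. Hence $\int_X|\partial_eh_j|_\sigma\,dA\ge c_1>0$. Since $v_j\ge-C$, we obtain
\[
c_2\le\int_X\big(\sqrt{H_j}-\sqrt{L_j}\big)=\int_X\sqrt{H_j}\,(1-e^{-u})\le\Big(\int_XH_j\Big)^{1/2}\Big(\int_Xu_1\Big)^{1/2},
\]
with $c_2>0$ independent of $j$. Together with \eqref{bound} and \eqref{harnack}, this gives a uniform positive lower bound for $u$.
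\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{refined}}\label{secproof}

We use three standard properties of quasiconformal maps \cite{AIMb,LV}.
\begin{enumerate}[(i)]
\item Homotopic $K$-quasiconformal homeomorphisms between closed surfaces of positive genus form a compact family. Along a convergent sequence the inverses also converge uniformly.
\item In a compact family of $K$-quasiconformal maps, the Jacobians are locally equi-integrable.
\item If such a sequence converges and its Beltrami coefficients converge a.e., then their limit is the Beltrami coefficient of the limit map.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
By (D) and Proposition~\ref{calib}, it suffices to find a quasiconformal homeomorphism in the given class whose Hopf differential is holomorphic. On the sphere we take a conformal map. So let the genus be positive.

By Proposition~\ref{qc} and (i), we may pass to a subsequence along which $h_j\to h$ and $h_j^{-1}\to h^{-1}$ uniformly, and $\Phi_j\to\Phi$. The map $h$ is quasiconformal and homotopic to $f_0$. We must show that $\Hopf(h)=\Phi$.

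For a measurable set $S\subset X$ we have
\[
(1-k^2)\int_SH_j\,dA\le\int_SJ_j\,dA=\int_{h_j(S)}e^{2v_j}\,dA .
\]
By (ii) and the $L^1$ convergence of $e^{2v_j}$, the functions $H_j$ are equi-integrable. Their integrals are at least $A_g(Y)$. Equation \eqref{boch} shows that $\int|\Delta w_j|$ is bounded.

Lemma~\ref{compact} now gives a further subsequence with $w_j\to w$ a.e. and in $L^1$, and with $H_j\to e^{2w}$ in $L^1$. By (iii),
\[
\mu_h=\lim\mu_j=\bar\Phi/(e^{2w}\sigma_X).
\]
Hence $J_j=H_j(1-|\mu_j|^2)\to e^{2w}(1-|\mu_h|^2)$ in $L^1$.

On the other hand, for every continuous function $\chi$ on $X$,
\[
\int_X\chi J_j\,dA=\int_Y(\chi\circ h_j^{-1})e^{2v_j}\,dA\longrightarrow\int_Y(\chi\circ h^{-1})e^{2v}\,dA=\int_X\chi H(1-|\mu_h|^2)\,dA,
\]
where $H$ belongs to $h$. Therefore $H=e^{2w}$, and
\[
\Hopf(h)=H\bar\mu_h\sigma_X=\Phi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined}]
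We keep the notation of the preceding proof. We have $h_j^*\nu_j\to h^*\nu$ weakly, and the left side of \eqref{boch} converges in the sense of distributions. This proves (a).

Proposition~\ref{qc} gives $w\ge w_\Phi$, which is the inequality in (b). If $Y$ is hyperbolic, then $\nu=0$ and $w=w_\Phi$.

The function $t\mapsto t+|\Phi|^2/t$ is increasing for $t>|\Phi|$. So \eqref{pull} and $w\ge w_\Phi$ give $h^*g\ge g_\Phi$ a.e. Applying Lemma~\ref{upper} to $\operatorname{dist}_{g_\Phi}(h^{-1}(\cdot),q)$, for $q\in X$, we obtain (c).

Finally, $4\int|\Phi|\le\E[h]\le\E[f_0]\le2K_0A_g(Y)$. Thus (d) follows from (b) and (C).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The closed orientable case is Theorem~\ref{main}. Otherwise, let $\hat X$ and $\hat Y$ be the orientation double covers with the two sheets glued along the boundary. They are closed oriented surfaces of genus at least two with orientation-reversing involutions. By the doubling theorem \cite{Pe}, $\hat Y$ is an Alexandrov surface.

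Every competitor $f$ lifts to a map $\hat f$ that commutes with the involutions, is homotopic to $\hat f_0$, and has twice the energy of $f$. The minimizer $\hat h$ in the class of $\hat f_0$ is unique, so it commutes with the involutions. It therefore descends to a homeomorphism $h\colon X\to Y$.

The geodesic homotopy from $\hat f_0$ to $\hat h$ in the hyperbolic metric of $\hat Y$ also commutes with the involutions. Hence $h$ is homotopic to $f_0$ as a map of pairs. Minimality and uniqueness of $h$ follow from those of $\hat h$.
\end{proof}

\section{Parametrization by Hopf differentials}\label{secparam}

\begin{proof}[Proof of Theorem~\ref{param}]
\emph{Injectivity.} Suppose that two marked surfaces $Y_1$ and $Y_2$, with minimizers $h_1$ and $h_2$, give the same pair $(\Phi,\hat\nu)$. By Theorem~\ref{refined}, the functions $w$ belonging to $h_1$ and $h_2$ are bounded below and solve the same equation \eqref{boch}. They coincide by Lemma~\ref{solve}.

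By \eqref{pull}, the two pulled-back metrics agree a.e. Hence the quasiconformal map $h_2\circ h_1^{-1}$ is conformal and identifies the two admissible metrics. It is an isometry respecting the markings.

\emph{Surjectivity.} Given $(\Phi,\hat\nu)$, let $w$ and $w_j$ be the solutions provided by Lemma~\ref{solve}, with data $\hat\nu$ and $\hat\nu_j$. After passing to a subsequence, $w_j\to w$ a.e. As in Proposition~\ref{qc}, we have $w_j\ge w_\Phi$. So
\[
g_j=\big(e^{2w_j}+|\Phi|^2e^{-2w_j}\big)\sigma_X+\Phi+\bar\Phi
\]
is a smooth metric on $X$. Its Beltrami coefficient $\mu_j=\bar\Phi/(e^{2w_j}\sigma_X)$ satisfies $|\mu_j|\le k<1$, and its area density is $J_j=e^{2w_j}-|\Phi|^2e^{-2w_j}$.

The identity map $X\to(X,g_j)$ has Hopf differential $\Phi$. By (B), the curvature measure of $g_j$ is $\hat\nu_j-J_j\,dA$. Define $g$, $\mu$ and $J$ by the same formulas with $w$ in place of $w_j$. Then $\mu_j\to\mu$ a.e., $J_j\to J$ in $L^1$, and $J>0$ a.e.

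Let $Y$ be the surface $X$ with the complex structure determined by $\mu$, and let $h\colon X\to Y$ be the identity. Then $h$ is quasiconformal, and $g$ is a measurable conformal metric on $Y$. We show that $g$ is admissible.

Fix a coordinate disc $D\subset X$. Let $\chi_j$ and $\chi$ be the normalized quasiconformal maps of the plane with coefficients $\mu_j$ and $\mu$ in $D$ and zero outside $D$. Then $\chi_j\to\chi$ and $\chi_j^{-1}\to\chi^{-1}$ locally uniformly, and $\chi|_D$ is a chart of $Y$.

Let $B\Subset\chi(D)$ be a disc. For large $j$ we have $(\chi_j)_*g_j=e^{2u_j}|d\eta|^2$ on $B$, with $u_j$ smooth. As measures on $B$,
\[
e^{2u_j}=(\chi_j)_*(J_j\,dA),\qquad-\Delta u_j+e^{2u_j}=(\chi_j)_*\hat\nu_j .
\]
Property (ii), applied to $\chi_j^{-1}$, shows that the functions $e^{2u_j}$ are equi-integrable. The other hypotheses of Lemma~\ref{compact} follow from these two formulas and from $J>0$. A limit $u$ satisfies
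\[
e^{2u}=\chi_*(J\,dA),\qquad-\Delta u+e^{2u}=\chi_*\hat\nu .
\]
A conformal metric is determined by its area measure, so $g=e^{2u}|d\eta|^2$ in this chart. Thus $g$ is admissible, with $\nu=h_*\hat\nu$.

By Remark~\ref{converse}, $g$ defines an Alexandrov surface of curvature at least $-1$. The map $h$ has Hopf differential $\Phi$, so it is the minimizer by Proposition~\ref{calib}. This surface gives the pair $(\Phi,\hat\nu)$.
\end{proof}

\section{Rotationally symmetric metrics}\label{secex}

The minimizers below squeeze annuli onto closed geodesics. They resemble the minimizers found by Astala, Iwaniec and Martin \cite{AIM} for planar annuli, where the squeezing occurs at the boundary. The logarithmic weight is of the kind used by Giaquinta, Modica and Sou\v cek \cite{GMS} to produce discontinuous minimizers of functionals with linear growth.

\begin{proof}[Proof of Theorem~\ref{sharp}]
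On $Y=\R^2/\Z^2$, with coordinates $(s,t)$, let $g=\rho(t)^2(ds^2+dt^2)$, where
\[
\rho^2=1+b^2,\qquad b(t)=|\sin2\pi t|\,\big(1-\log|\sin2\pi t|\big)^2 .
\]
The metric is smooth away from the circles $t=0$ and $t=\frac12$. Near these circles $(b^2)''$ is positive and grows like the fourth power of the logarithm of the distance. So $g\in W^{2,p}$ for all $p<\infty$, and the curvature is bounded above. Moreover
\[
T_0:=\int_0^1\frac{\rho(t)}{b(t)}\,dt<\infty .
\]

Take $T>T_0$ and $X=(\R/\Z)\times(\R/T\Z)$, and consider the homotopy class of $(x,y)\mapsto(x,y/T)$. For a map $f=(s,t)$ in this class put $\nabla^\perp s=(-s_y,s_x)$. Then
\[
\rho^2\big(|\nabla s|^2+|\nabla t|^2\big)=|\nabla s|^2+2b\rho\det Df+|\rho\nabla t-b\nabla^\perp s|^2 .
\]
The function $s-x$ is periodic, and $f$ has degree one. Integration therefore gives
\[
\E[f]=T+2\int_0^1b\rho\,dt+\int_X|\nabla(s-x)|^2+\int_X|\rho\nabla t-b\nabla^\perp s|^2 .
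\]
The last two integrals vanish exactly when $s=x+\mathrm{const}$ and $t=t(y)$ solves
\[
t'=b(t)/\rho(t),\qquad t(y+T)=t(y)+1 .
\]

In one period, a solution spends the time $T_0$ in the set $\{b>0\}$. It rests at $t=0$ and at $t=\frac12$ for times $T_1,T_2\ge0$ with $T_1+T_2=T-T_0$, and every such pair occurs. These maps are all the minimizers. None of them is injective. The pair $(T_1,T_2)$ is unchanged by translations of $X$, so different pairs give inequivalent minimizers.

Finally, each solution $t(y)$ is a $C^1$ limit of smooth functions with positive derivative and the same periodicity. The infimum of the energy over diffeomorphisms therefore equals the minimum above, and no homeomorphism attains it.
\end{proof}

\end{document}
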